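\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{parskip}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumptions}[theorem]{Assumptions}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sym}{\mathbb{S}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\se}{\mathsf{e}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\epsilon}
\newcommand{\wh}{\widehat}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
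\newcommand{\err}{\operatorname{err}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\begin{center}
{\Large Optimal Markovian Homogenized Models in Viscoelasticity}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\medskip

\textbf{Abstract:} Homogenizing a Kelvin--Voigt material produces a constitutive law with memory. To simulate with such a law, or to learn it with a recurrent neural network (RNN), one replaces the memory by finitely many internal variables. Bhattacharya, Liu, Stuart and Trautner showed that this can be done to arbitrary accuracy for piecewise-continuous materials in one dimension.

We determine how many internal variables are needed, for bounded measurable anisotropic materials in any dimension $d$. Suppose that the local relaxation rates lie in $[a,b]$. The best worst-case relative error achievable with $r$ internal variables is exactly the Zolotarev number $Z_N\le 4\exp(-\pi^2N/\log(4b/a))$, where $N=\lfloor 2r/(d(d+1))\rfloor+1$. Here the error is measured in the spectrum of stored and dissipated work. In one dimension the same identity holds for the relative $L^2$ stress error, and in higher dimensions it holds for that error up to an explicit factor. The optimum is attained by a linear model built from static cell problems, and no nonlinear recurrent model does better. We also bound the displacement error uniformly in time, with or without inertia, and prove well-posedness and convergence for the equations of motion with an RNN constitutive law.

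\section{Introduction}\label{sec:I}

A composite can remember its deformation history even when its constituents do not. Markovian models store this history in a vector of internal variables. That vector has to be updated at every material point of a macroscopic simulation, so its dimension governs the cost. When the model is learned from data, the dimension is usually chosen by trial.

The paper \cite{BLST} gave a theoretical basis for such models in one-dimensional Kelvin--Voigt (KV) viscoelasticity. It approximates the material by a piecewise-constant one, shows that the homogenized law of the latter is exactly Markovian, and approximates that law by an RNN. Its theorems give no rate in the number of internal variables, and it leaves open whether the displacement computed with the RNN is close to the true one. Here we find the exact relation between dimension and accuracy, in all space dimensions and without regularity of the material, and we carry the estimate through to the displacement.

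Subsection \ref{ssec:SU} formulates the problem and Subsection \ref{ssec:LR} reviews earlier work. Our contributions are listed in Subsection \ref{ssec:OC}, and notation is collected in Subsection \ref{ssec:N}.

\subsection{Set-up}\label{ssec:SU}

Let $\D\subset\R^d$ be a bounded Lipschitz domain. Let $\Sym$ be the space of real symmetric $d\times d$ matrices, which has dimension $m=d(d+1)/2$, and let $\se(u)$ be the symmetric gradient of $u$. For a constant density $\rho\ge0$ we study motion from rest:
\begin{subequations}\label{eq:motion}
\begin{align}
\rho\,\p_t^2u&=\nabla\cdot\sigma+f &&\text{in }\D\times(0,\infty),\\
u&=0 &&\text{on }\p\D\times(0,\infty),\\
u=0,\quad\rho\,\p_tu&=0 &&\text{at }t=0.
\end{align}
\end{subequations}

\subsubsection{Constitutive Model}

The multiscale displacement $u_\eps$ solves \eqref{eq:motion} with the KV law
\begin{equation}\label{eq:KV}
\sigma=E(x/\eps)\,\se(u)+\nu(x/\eps)\,\se(\p_tu).
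\end{equation}
The elasticity $E$ and viscosity $\nu$ are measurable functions on the unit torus $\mathbb{T}^d$, with values in the symmetric linear maps of $\Sym$. Fix $0<a<b$ and $0<\nu_-\le\nu_+$. We write $\cM$ for the class of all materials with
\begin{equation}\label{eq:class}
\nu_-I\le\nu(y)\le\nu_+I,\qquad a\,\nu(y)\le E(y)\le b\,\nu(y)\qquad\text{for a.e. }y.
\end{equation}
Every bounded, uniformly positive pair $(E,\nu)$ belongs to such a class.

\subsubsection{Homogenized Constitutive Model}

As $\eps\to0$, \eqref{eq:KV} is replaced by a causal linear map $\Psi^\dagger$ from the strain history $e(\cdot)$ at a point to the stress history at that point. In Laplace variables it reads $\wh\sigma(s)=A(s)\wh e(s)$. The symbol $A$ is defined in Section \ref{sec:KV}. We write $u_0$ for the solution of \eqref{eq:motion} with this law.

\subsubsection{Markovian Homogenized Constitutive Model}

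\begin{definition}[\textbf{Markovian Model}]\label{def:markov}
A \emph{Markovian model with $r$ internal variables} is a map
\begin{equation}\label{eq:markov}
\Psi(e)(t)=\cF\bigl(t,e(t),\dot e(t),\xi(t)\bigr),\qquad
\dot\xi=\cG(t,e,\dot e,\xi),\qquad\xi(0)=0\in\R^r.
\end{equation}
Here $\cF$ is Borel measurable and $\cG$ is continuous and locally Lipschitz in $\xi$. We require that $\xi$ exist for all time whenever $e\in C_c^\infty((0,\infty);\Sym)$.
\end{definition}

This includes the RNNs of \cite{BLST}, of any width and depth. We use two relative errors. The \emph{stress error} is the worst-case version of the training loss in \cite{BLST}:
\begin{equation}\label{eq:err2}
\err_2(\Psi)=\sup_e\frac{\|\Psi(e)-\Psi^\dagger(e)\|_{L^2(0,\infty)}}{\|\Psi^\dagger(e)\|_{L^2(0,\infty)}}.
\end{equation}
For $d\ge2$ it depends on a choice of norm on $\Sym$. The \emph{work error} does not. It compares the spectra $\wh e(i\omega)^*\wh\sigma(i\omega)$, whose real and imaginary parts describe storage and loss at frequency $\omega$:
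\begin{equation}\label{eq:errW}
\err_W(\Psi)=\sup_e\frac{\int_\R\bigl|\wh e^{\,*}\bigl(\wh{\Psi(e)}-\wh{\Psi^\dagger(e)}\bigr)\bigr|\,d\omega}{\int_\R\bigl|\wh e^{\,*}\,\wh{\Psi^\dagger(e)}\bigr|\,d\omega}.
\end{equation}
Both suprema run over nonzero $e\in C_c^\infty((0,\infty);\Sym)$, and both errors are $+\infty$ if some $\Psi(e)$ is not in $L^2$. The quantities we wish to find are
\begin{equation}\label{eq:minimax}
\cE_\bullet(r)=\sup_{(E,\nu)\in\cM}\ \inf_{\Psi}\ \err_\bullet(\Psi),\qquad\bullet\in\{2,W\},
\end{equation}
where the infimum is over Markovian models with at most $r$ internal variables. The model may be tailored to the material.

\subsection{Literature Review}\label{ssec:LR}

The appearance of memory in homogenized KV materials goes back to Sanchez-Palencia \cite{SP} and Francfort and Suquet \cite{FS}. Spectral representations of effective moduli, such as the one in Section \ref{sec:KV}, are standard in the theory of composites \cite{GP,Milton}. Suquet \cite{Suquet} used static cell problems to calibrate a model with two relaxation times for Maxwell composites.

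On the learning side, \cite{BCSST} extends \cite{BLST} to a universal approximation theorem in which the microstructure is an input of the network. That theory is one-dimensional and treats coefficients of bounded variation. Identifiability of learned internal variables is studied in \cite{RCSB}. Ortiz \cite{Ortiz} discusses the convergence of Prony series and the best finite-rank representation of a given hereditary law. Optimal encoding of histories in plasticity is the subject of \cite{OP}.

The closest earlier work on our upper bound concerns rational approximation of scalar Markov functions, for which geometric convergence is classical \cite{Gonchar,Braess}. Beckermann, Bisch and Luce \cite{BBL} bound the relative error of rational interpolants on \emph{real} sets, with nodes that are optimal up to a factor of two. They also bound the absolute error on disks and convex sets. For scalar Markov functions and real $s$, the inequality of our Proposition \ref{prop:schwarz} is contained in the proof of their Theorem 2.1. Time-domain estimates require the imaginary axis, and we prove that the same constant holds there, also for tensor-valued symbols. Projection onto solutions at Zolotarev shifts is an established method of model reduction \cite{DKZ}. Division by a Blaschke product is a standard way to bound interpolation errors \cite{FM}.

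Our lower bound combines three known ideas. For linear systems, the map from past inputs to future outputs limits the accuracy of reduced models \cite{Glover,UG}; see \cite{Song} for a recent use in sequence modeling. Circular error curves signal optimality in complex rational approximation \cite{Tref}. The Borsuk--Ulam theorem transfers lower bounds to continuous nonlinear encodings \cite{DHM}. What we add is a material for which the resulting bound equals the upper bound. We are not aware of an earlier determination of \eqref{eq:minimax}, even for $d=1$ and linear models.

\subsection{Our Contributions and Paper Overview}\label{ssec:OC}

\begin{enumerate}
\item We compute $\cE_W(r)$ exactly for all $r$, $d$, $a$ and $b$. We compute $\cE_2(r)$ exactly for $d=1$, and up to a factor independent of $r$ for $d\ge2$.
\item We construct a model attaining these bounds from static elastic cell problems.
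\item We show that smoothness does not help. A single real-analytic material is within a factor of three of the lower bound for every $r$.
\item We bound the displacement error uniformly on $0\le t<\infty$, for every $\rho\ge0$.
\item We prove existence, uniqueness and convergence of the displacement computed with an RNN that is sufficiently close to this model.
\end{enumerate}

Section \ref{sec:KV} describes the homogenized law. Section \ref{sec:main} states the theorems and Section \ref{sec:ex} gives examples. The proofs of the theorems are in Appendix \ref{app:proofs}, and the extremal materials are constructed in Appendix \ref{app:special}.

\subsection{Notation}\label{ssec:N}

We give $\Sym$ the Frobenius inner product. On its complexification $\Sym_\C$ we write $\eta^*\zeta$ for the Hermitian product, $|\zeta|$ for the norm and $\|\cdot\|$ for the operator norm. Averages over $\mathbb{T}^d$ are denoted by $\la\cdot\ra$. Functions of time are extended by zero to $\R$, and $\wh g(s)=\int_\R\exp(-st)g(t)\,dt$. Integrals in $\omega$ are taken at $s=i\omega$. For any function $g$ we put $\check g(\cdot)=g(-\,\cdot)$.

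We set $V=H_0^1(\D;\R^d)$ with norm $\|\se(u)\|_{L^2}$, and write $V'$ for its dual. Finally, $\Omega=(\C\cup\{\infty\})\setminus[-b,-a]$, and the \emph{real points} of $\Omega$ include $\infty$.

\section{Kelvin--Voigt Viscoelasticity in $d$ Dimensions}\label{sec:KV}

\subsection{Governing Equations and Weak Form}

For $0<T\le\infty$ let
\[
\mathcal U_T=\bigl\{u\in H^1(0,T;V):\ \rho\,\p_tu\in H^1(0,T;V'),\ u(0)=0,\ \rho\,\p_tu(0)=0\bigr\}.
\]
A \emph{solution} of \eqref{eq:motion} on $(0,T)$ is a function $u\in\mathcal U_T$ whose stress lies in $L^2(\D\times(0,T))$ and satisfies the momentum balance in $L^2(0,T;V')$. If the law has internal variables, we also require $\xi\in H^1(0,T;L^2(\D;\R^r))$ with $\xi(0)=0$.

\subsection{Homogenization}

Let $\cH=\{\zeta+\se(\chi):\zeta\in\Sym,\ \chi\in H^1(\mathbb{T}^d;\R^d)\}$ be the space of compatible periodic strains. By Korn's inequality it is closed in $L^2$. We give it the inner product $\la X'\cdot\nu X\ra$.

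We shall pose the cell problem on subspaces as well. Let $\cK\subset\cH$ be a closed subspace on which $X\mapsto\la X\ra$ maps onto $\Sym$, and let $\cK_0=\{X\in\cK:\la X\ra=0\}$. For $s\in\C\setminus[-b,-a]$ and $\zeta\in\Sym_\C$, the \emph{cell problem} is to find $X=X_\cK(s,\zeta)\in\cK_\C$ with
\begin{equation}\label{eq:cell}
\la X\ra=\zeta,\qquad\la Y^*(E+s\nu)X\ra=0\quad\text{for all }Y\in\cK_0.
\end{equation}
The symbol $A_\cK(s)$ is then defined by
\begin{equation}\label{eq:symbol}
\la Y\ra^*A_\cK(s)\zeta=\la Y^*(E+s\nu)X\ra\qquad\text{for all }Y\in\cK_\C.
\end{equation}
The homogenized symbol is $A=A_\cH$, so that $A(s)\zeta=\la(E+s\nu)X_\cH(s,\zeta)\ra$. For $d=1$ this is the harmonic mean $\la(E+s\nu)^{-1}\ra^{-1}$ found in \cite{BLST}.

\begin{lemma}[\textbf{Structure of the Symbol}]\label{lem:structure}
For a material in $\cM$, problem \eqref{eq:cell} has a unique solution, and the following hold.
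\begin{enumerate}
\item[(i)] There are symmetric maps $\nu_\cK\ge\nu_-I$ and $E_\cK$ of $\Sym$, a linear map $\Gamma:\Sym\to\cK_0$, and a self-adjoint operator $\Lambda$ on $\cK_0$ with spectrum in $[a,b]$, such that
\[
A_\cK(s)=s\nu_\cK+E_\cK-\Gamma^*(s+\Lambda)^{-1}\Gamma,\qquad\Gamma^*\Lambda^{-1}\Gamma\le E_\cK\le b\,\nu_\cK.
\]
Moreover $\nu_\cH\le\nu_+I$, and $\|A_\cK(s)-s\nu_\cK\|\le2b\|\nu_\cK\|$ for $\Re s\ge0$.
\item[(ii)] For each $s$ and $\zeta$ there are $\gamma\ge\nu_-|\zeta|^2$ and $\lambda\in[a,b]$ with $\zeta^*A_\cK(s)\zeta=\gamma(s+\lambda)$.
\item[(iii)] For real $s\notin[-b,-a]$, $|\zeta^*A_\cK(s)\zeta|$ is the minimum of $|\la X^*(E+s\nu)X\ra|$ over $X\in\cK_\C$ with $\la X\ra=\zeta$. It is attained at $X_\cK(s,\zeta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $J\zeta$ be the element of $\cK$ with mean $\zeta$ that is orthogonal to $\cK_0$. It minimizes $\la X\cdot\nu X\ra$ among elements of $\cK$ with that mean. For $Y,Y'\in\cK_0$ define
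\begin{align*}
\eta\cdot\nu_\cK\zeta&=\la J\eta\cdot\nu J\zeta\ra,&\eta\cdot E_\cK\zeta&=\la J\eta\cdot EJ\zeta\ra,\\
\la Y\cdot\nu\,\Gamma\zeta\ra&=\la Y\cdot EJ\zeta\ra,&\la Y\cdot\nu\,\Lambda Y'\ra&=\la Y\cdot EY'\ra.
\end{align*}
Then $a\le\Lambda\le b$ and $E_\cK\le b\nu_\cK$. Problem \eqref{eq:cell} is equivalent to $X=J\zeta-(s+\Lambda)^{-1}\Gamma\zeta$, which gives the formula for $A_\cK$.

Taking $Y=X$ in \eqref{eq:symbol} gives $\zeta^*A_\cK\zeta=s\la X^*\nu X\ra+\la X^*EX\ra$. Jensen's inequality and \eqref{eq:class} now give (ii). In particular $E_\cK-\Gamma^*\Lambda^{-1}\Gamma=A_\cK(0)>0$. Jensen's inequality also gives $\nu_\cK\ge\nu_-I$, and the competitor $X=\zeta$ gives $\nu_\cH\le\nu_+I$. For $\Re s\ge0$ we have $\|\Lambda(s+\Lambda)^{-1}\|\le1$, so $\|\Gamma^*(s+\Lambda)^{-1}\Gamma\|\le\|\Gamma^*\Lambda^{-1}\Gamma\|\le b\|\nu_\cK\|$. This proves (i).

In (iii) the form $\la X^*(E+s\nu)X\ra$ is definite, and \eqref{eq:cell} is its Euler--Lagrange equation.
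\end{proof}

With the operators belonging to $\cK=\cH$, the homogenized law is therefore
\[
\Psi^\dagger(e)(t)=\nu_\cH\dot e(t)+E_\cH e(t)-\int_0^t\Gamma^*\exp\bigl(-(t-t')\Lambda\bigr)\Gamma e(t')\,dt'.
\]

\section{Main Theorems: Statement and Interpretation}\label{sec:main}

Subsection \ref{ssec:minimax} states the value of \eqref{eq:minimax}. It follows from the construction in Subsection \ref{ssec:upper} and the lower bound in Subsection \ref{ssec:lower}. Subsection \ref{ssec:dyn} turns to the equations of motion and to neural networks.

\begin{assumptions}\label{ass}
Throughout, $(E,\nu)\in\cM$, $\rho\ge0$ and $f\in L^2(0,\infty;V')$. Constants denoted by $C$ depend only on $a,b,\nu_\pm,\rho$ and $\D$.
\end{assumptions}

\subsection{The Optimal Error}\label{ssec:minimax}

For $N\ge1$, the Zolotarev number of $[a,b]$ and $[-b,-a]$ is
\begin{equation}\label{eq:Z}
Z_N=\min_{p_1,\dots,p_N>0}\ \max_{a\le\lambda\le b}\ \prod_{j=1}^N\Bigl(\frac{p_j-\lambda}{p_j+\lambda}\Bigr)^2.
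\end{equation}
Clearly $0<Z_N\le Z_1<1$. We use the following classical facts \cite{Akh,Wach}. Let $k=\sqrt{1-a^2/b^2}$ and let $\mathsf K$ be the complete elliptic integral of the first kind. The minimum is attained at
\begin{equation}\label{eq:nodes}
p_j=b\operatorname{dn}\Bigl(\frac{2j-1}{2N}\mathsf K(k),k\Bigr).
\end{equation}
For these nodes the product in \eqref{eq:Z} equals $Z_N$ at points $\lambda_0,\dots,\lambda_N$ with
\begin{equation}\label{eq:interlace}
b=\lambda_0>p_1>\lambda_1>\dots>p_N>\lambda_N=a.
\end{equation}
With $\beta=\exp\bigl(-2\pi\mathsf K(a/b)/\mathsf K(k)\bigr)$, Corollary 3.2 of \cite{BT} and the estimate following it give
\begin{equation}\label{eq:Zbound}
\frac{4\beta^N}{(1+\beta^{2N})^4}\le Z_N\le4\beta^N\le4\exp\Bigl(-\frac{\pi^2N}{\log(4b/a)}\Bigr).
\end{equation}
Put $c_1=1$, and $c_d=6b\nu_+/(a\nu_-)$ for $d\ge2$.

\begin{theorem}[\textbf{Optimal Markovian Approximation}]\label{thm:main}
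Let $d\ge1$, $r\ge0$ and $N=\lfloor r/m\rfloor+1$. Then
\[
\cE_W(r)=Z_N,\qquad Z_N\le\cE_2(r)\le c_dZ_N.
\]
In particular $\cE_2(r)=Z_{r+1}$ when $d=1$.
\end{theorem}

Since $(N-1)m\le r<Nm$, this follows from Theorems \ref{thm:upper} and \ref{thm:lower} below. The least number of internal variables that guarantees work error at most $\delta$ on all of $\cM$ is thus $m(\min\{N:Z_N\le\delta\}-1)$. For $\delta<1$ this is at most
\[
\frac{m}{\pi^2}\,\log\frac{4b}{a}\,\log\frac4\delta.
\]
Neither the geometry nor the regularity of the microstructure enters.

\subsection{Construction of an Optimal Model}\label{ssec:upper}

For each node $p_j$ in \eqref{eq:nodes}, solve the static cell problem with elasticity tensor $E+p_j\nu$. Set
\begin{equation}\label{eq:AN}
\cK=\operatorname{span}\{X_\cH(p_j,\zeta):1\le j\le N,\ \zeta\in\Sym\},\qquad A_N=(1-Z_N^2)A_\cK.
\end{equation}
Then $\dim\cK\le Nm$, so $\dim\cK_0\le(N-1)m$. Identify $\cK_0$ with Euclidean space through an orthonormal eigenbasis of $\Lambda$. Put $\nu_N=(1-Z_N^2)\nu_\cK$, $E_N=(1-Z_N^2)E_\cK$ and $\Gamma_N=(1-Z_N^2)^{1/2}\Gamma$. By Lemma \ref{lem:structure}, $A_N$ is the symbol of the Markovian model
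\begin{subequations}\label{eq:model}
\begin{align}
\Psi_N(e)&=\cF_N(e,\dot e,\xi):=\nu_N\dot e+E_Ne-\Gamma_N^*\xi,\\
\dot\xi&=\cG_N(e,\xi):=\Gamma_Ne-\Lambda\xi,\qquad\xi(0)=0.
\end{align}
\end{subequations}
The model is thermodynamically consistent. Its stored energy $\frac12(e\cdot E_Ne-2\xi\cdot\Gamma_Ne+\xi\cdot\Lambda\xi)$ is positive definite because $A_N(0)>0$, and its dissipation rate is $\dot e\cdot\nu_N\dot e+|\dot\xi|^2$.

\begin{theorem}[\textbf{Upper Bound}]\label{thm:upper}
The model $\Psi_N$ has at most $(N-1)m$ internal variables, and
\begin{equation}\label{eq:upper}
\bigl|\zeta^*\bigl(A_N(s)-A(s)\bigr)\zeta\bigr|\le Z_N\,|\zeta^*A(s)\zeta|\qquad\text{for all }\Re s\ge0,\ \zeta\in\Sym_\C.
\end{equation}
Consequently $\err_W(\Psi_N)\le Z_N$. Moreover, for every $0<T\le\infty$ and every $e\in H^1(0,T;\Sym)$ with $e(0)=0$,
\begin{equation}\label{eq:upperL2}
\|\Psi_N(e)-\Psi^\dagger(e)\|_{L^2(0,T)}\le c_dZ_N\|\Psi^\dagger(e)\|_{L^2(0,T)}.
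\end{equation}
\end{theorem}

The proof is in Appendix \ref{app:upper}. It also yields
\begin{equation}\label{eq:abs}
\|\nu_N\|\le C,\qquad\|A_N(s)-A(s)\|\le CZ_N(1+|s|)\quad\text{for }\Re s\ge0.
\end{equation}

\begin{remark}
Geometric convergence also holds in the supremum norm used in \cite{BLST}, although we do not claim a sharp rate there. Letting $s\to\infty$ in \eqref{eq:abs} gives $\|\nu_N-\nu_\cH\|\le CZ_N$. The map from $e$ to $w=\Psi_N(e)-\Psi^\dagger(e)-(\nu_N-\nu_\cH)\dot e$ has a symbol bounded both by $CZ_N(1+|s|)$ and by $C$. Hence, for $t\le T$,
\[
|w(t)|^2\le2\|w\|_{L^2(0,T)}\|\dot w\|_{L^2(0,T)}\le CZ_N\|e\|_{H^1(0,T)}^2.
\]
\end{remark}

\subsection{Lower Bound for Nonlinear Models}\label{ssec:lower}

\begin{theorem}[\textbf{Lower Bound}]\label{thm:lower}\hfill
\begin{enumerate}
\item[(i)] For each $N\ge1$ there is a piecewise-constant material in $\cM$ for which every Markovian model with $r<Nm$ internal variables has
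\[
\err_W(\Psi)\ge Z_N\quad\text{and}\quad\err_2(\Psi)\ge Z_N.
\]
When $d=1$ this material has $N+1$ pieces.
\item[(ii)] There is one real-analytic material in $\cM$ for which, for every $N\ge1$, every Markovian model with $r<Nm$ internal variables has $\err_2(\Psi)\ge Z_N/3$.
\end{enumerate}
\end{theorem}

The proof is in Appendix \ref{app:lower}. It shows that the obstruction appears in finite time and at every strain amplitude. In case (i), given $\delta<Z_N$, there are a horizon $T$ and an $Nm$-dimensional space of smooth strain histories, both independent of the model, with the following property. Every sphere about the origin in that space contains a history whose relative $L^2(0,T)$ stress error exceeds $\delta$. The horizon depends on $N$ and $\delta$; we make no claim of optimality on a horizon fixed in advance.

\subsection{Dynamics and Neural Network Approximation}\label{ssec:dyn}

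Let $u_N$ denote the solution of \eqref{eq:motion} with the law $\Psi_N$.

\begin{theorem}[\textbf{Displacement Error}]\label{thm:dyn}
The solutions $u_\eps$, $u_0$ and $u_N$ exist in $\mathcal U_\infty$ and are unique. They satisfy
\begin{align*}
\|u_0-u_N\|_{H^1(0,\infty;V)}&\le CZ_N\|f\|_{L^2(0,\infty;V')},\\
\limsup_{\eps\to0}\ \sup_{t\ge0}\|u_\eps(t)-u_N(t)\|_{L^2(\D)}&\le CZ_N\|f\|_{L^2(0,\infty;V')}.
\end{align*}
\end{theorem}

Now replace $\cF_N$ and $\cG_N$ in \eqref{eq:model} by continuous functions $\cF^{RNN}$ and $\cG^{RNN}$, for instance trained networks. Write $z=(e,\dot e,\xi)$ and
\[
\Delta(z)=\bigl(\cF^{RNN}-\cF_N,\ \cG^{RNN}-\cG_N\bigr)(z).
\]

\begin{theorem}[\textbf{RNN Dynamics}]\label{thm:rnn}
There is $\delta_0>0$, depending only on $a,b,\nu_\pm,\rho$ and $\D$, such that the following holds for all $N\ge1$ and $T<\infty$. Suppose that $|\Delta(z)|\le\delta(1+|z|)$ for all $z$, where $\delta\le\delta_0$.
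\begin{enumerate}
\item[(i)] Every solution $u^{RNN}$ of \eqref{eq:motion} on $(0,T)$ with the RNN law satisfies
\[
\limsup_{\eps\to0}\ \sup_{0\le t\le T}\|u_\eps(t)-u^{RNN}(t)\|_{L^2(\D)}\le C\Bigl((Z_N+\delta)\|f\|_{L^2(0,\infty;V')}+\delta\sqrt T\Bigr).
\]
\item[(ii)] If in addition $\Delta$ has Lipschitz constant at most $\delta_0$, there is exactly one such solution.
\end{enumerate}
\end{theorem}

Both theorems are proved in Appendix \ref{app:dyn}. For motion from rest, Theorem \ref{thm:rnn} gives the estimate left open in Subsection 3.3 of \cite{BLST}. The two obstacles named there are lack of monotonicity and lack of differentiability. Part (i) requires neither property.

\begin{remark}
Networks satisfying both hypotheses exist. With ReLU activation one can have $\Delta=0$, since $x=x_+-(-x)_+$. The SELU activation $S$ used in \cite{BLST} satisfies $S(x)-S(-x)=k_1(x+g(x))$, where $g(x)=k_2\operatorname{sgn}(x)(1-\exp(-|x|))$ and $k_1,k_2>0$. Hence
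\[
\frac1{k_1n(2n+1)}\sum_{j=-n}^n\bigl(S(nx+j)-S(-nx-j)\bigr)-x=\frac1{n(2n+1)}\sum_{j=-n}^ng(nx+j).
\]
The right side has supremum and Lipschitz constant $O(1/n)$ on all of $\R$. Applying this approximate identity to each output of $\cF_N$ and $\cG_N$ gives networks with one hidden layer for which $\Delta$ is arbitrarily small in both senses.
\end{remark}

\section{Examples}\label{sec:ex}

\textbf{Ignoring memory.} If $r<m$, then $N=1$ and $p_1=\sqrt{ab}$. The optimal model is an ordinary KV law, and its worst-case work error is
\[
Z_1=\Bigl(\frac{\sqrt b-\sqrt a}{\sqrt b+\sqrt a}\Bigr)^2.
\]
In three dimensions, five internal variables therefore give no better guarantee over $\cM$ than none.

\textbf{The continuous material of \cite{BLST}.} The experiments there use $E=2+\vartheta$ and $\nu=0.5+0.1\vartheta$, where $\vartheta=\tanh((y-0.5)/0.2)$. They found no gain from using more than one hidden variable. Here $2.5\le E/\nu\le5$, so \eqref{eq:Zbound} gives $Z_2<3.1\times10^{-4}$. One internal variable thus reproduces the homogenized stress to this relative $L^2$ accuracy, for every strain history and every horizon.

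\textbf{Optimal piecewise-constant materials.} Let $d=1$. Choose an orthonormal basis $X_j$ of the space $\cK$ in \eqref{eq:AN} that diagonalizes the form $\la X'EX\ra$, with eigenvalues $\mu_j\in[a,b]$. Expanding \eqref{eq:symbol} in this basis gives
\[
\frac1{A_\cK(s)}=\sum_j\frac{\la X_j\ra^2}{s+\mu_j}.
\]
So $\Psi_N$ is the homogenized law of a material with constant viscosity and at most $N$ pieces. The model class of \cite{BLST} therefore contains an optimal model. Its pieces are chosen to match the symbol, and they need not approximate $E$ and $\nu$ pointwise.

\section{Conclusions}

For KV composites, the worst-case cost of representing memory by internal variables is given by a Zolotarev number, which depends only on the ratio of the extreme relaxation rates. Nonlinear architectures cannot lower this cost.

Some questions remain. For $d\ge2$ we have determined the stress error only up to the factor $c_d$. Our extremal materials in those dimensions have anisotropic phases, and isotropic phases might need fewer variables. The dynamical results concern motion from rest and give no rate in $\eps$. Theorem \ref{thm:rnn} assumes that the network is close to the optimal model on all inputs, and it does not say that training will find such a network.

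\begin{thebibliography}{99}

\bibitem{BLST} K. Bhattacharya, B. Liu, A. M. Stuart and M. Trautner. Learning Markovian homogenized models in viscoelasticity. \emph{Multiscale Model. Simul.} 21 (2023), 641--679. arXiv:2205.14139.

\bibitem{SP} E. Sanchez-Palencia. \emph{Non-Homogeneous Media and Vibration Theory}. Springer, 1980.

\bibitem{FS} G. A. Francfort and P. M. Suquet. Homogenization and mechanical dissipation in thermoviscoelasticity. \emph{Arch. Ration. Mech. Anal.} 96 (1986), 265--293.

\bibitem{GP} K. Golden and G. Papanicolaou. Bounds for effective parameters of heterogeneous media by analytic continuation. \emph{Comm. Math. Phys.} 90 (1983), 473--491.

\bibitem{Milton} G. W. Milton. \emph{The Theory of Composites}. Cambridge University Press, 2002.

\bibitem{Suquet} P. Suquet. Four exact relations for the effective relaxation function of linear viscoelastic composites. \emph{C. R. M\'ecanique} 340 (2012), 387--399.

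\bibitem{BCSST} K. Bhattacharya, L. Cao, G. Stepaniants, A. Stuart and M. Trautner. Learning memory and material dependent constitutive laws. arXiv:2502.05463, 2025.

\bibitem{RCSB} M. Raj, L. Cao, A. Stuart and K. Bhattacharya. A neural-network framework to learn history-dependent constitutive laws and identifiability of internal variables. arXiv:2605.14179, 2026.

\bibitem{Ortiz} M. Ortiz. Linear viscoelasticity: mechanics, analysis and approximation. arXiv:2509.03485, 2025.

\bibitem{OP} M. Ortiz and P. Pedregal. Optimal history encoding for elastic-plastic hereditary laws: sharp input and constitutive approximation. arXiv:2607.09974, 2026.

\bibitem{Gonchar} A. A. Gonchar. On the speed of rational approximation of some analytic functions. \emph{Math. USSR-Sb.} 34 (1978), 131--145.

\bibitem{Braess} D. Braess. \emph{Nonlinear Approximation Theory}. Springer, 1986.

\bibitem{BBL} B. Beckermann, J. Bisch and R. Luce. On the rational approximation of Markov functions, with applications to the computation of Markov functions of Toeplitz matrices. arXiv:2106.05098, 2021.

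\bibitem{DKZ} V. Druskin, L. Knizhnerman and M. Zaslavsky. Solution of large scale evolutionary problems using rational Krylov subspaces with optimized shifts. \emph{SIAM J. Sci. Comput.} 31 (2009), 3760--3780.

\bibitem{FM} S. D. Fisher and C. A. Micchelli. The $n$-width of sets of analytic functions. \emph{Duke Math. J.} 47 (1980), 789--801.

\bibitem{Glover} K. Glover. All optimal Hankel-norm approximations of linear multivariable systems and their $L^\infty$-error bounds. \emph{Internat. J. Control} 39 (1984), 1115--1193.

\bibitem{UG} B. Unger and S. Gugercin. Kolmogorov $n$-widths for linear dynamical systems. arXiv:1806.09880, 2018.

\bibitem{Song} Y. Song. The cost of long memory: state, context, and stability complexity in sequence models. arXiv:2610.08816, 2026.

\bibitem{Tref} L. N. Trefethen. Rational Chebyshev approximation on the unit disk. \emph{Numer. Math.} 37 (1981), 297--320.

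\bibitem{DHM} R. A. DeVore, R. Howard and C. Micchelli. Optimal nonlinear approximation. \emph{Manuscripta Math.} 63 (1989), 469--478.

\bibitem{Akh} N. I. Akhiezer. \emph{Elements of the Theory of Elliptic Functions}. American Mathematical Society, 1990.

\bibitem{Wach} E. Wachspress. \emph{The ADI Model Problem}. Springer, 2013.

\bibitem{BT} B. Beckermann and A. Townsend. On the singular values of matrices with displacement structure. \emph{SIAM J. Matrix Anal. Appl.} 38 (2017), 1227--1248.

\bibitem{CD} D. Cioranescu and P. Donato. \emph{An Introduction to Homogenization}. Oxford University Press, 1999.

\end{thebibliography}

\appendix
\section*{Appendices}

\section{Proofs}\label{app:proofs}

Fix $N$ and write $Z=Z_N$. With the points in \eqref{eq:interlace}, define
\[
p(s)=\prod_{j=1}^N(s+p_j),\qquad q(s)=\prod_{j=1}^{N-1}(s+\lambda_j),\qquad Q(s)=(s+a)(s+b)q(s)^2,\qquad B=\frac{\check p}{p}.
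\]
Then $B(-s)=1/B(s)$ and $|B|\le1$ on $\Re s\ge0$, with equality on the imaginary axis.

The function $Z-B^2$ is nonnegative on $[a,b]$ and vanishes at every $\lambda_j$, so its interior zeros are at least double. This accounts for all $2N$ zeros of the polynomial $p^2-Z\check p^2$. Comparing leading coefficients gives the first of the identities
\begin{equation}\label{eq:identity}
p^2-Z\check p^2=(1-Z)Q,\qquad Q+Z\check Q=(1+Z)p^2.
\end{equation}
The second follows by adding to the first $Z$ times its reflection under $s\mapsto-s$.

\subsection{Proof of Theorem \ref{thm:upper}}\label{app:upper}

The main step is a Schwarz lemma for functions that are one-signed on the real axis.

\begin{lemma}\label{lem:sector}
Let $g$ be analytic on $\Omega$, with $|g|\le1$ and with $g\ge0$ at the real points. Then $4|g(s)|\le|1+g(s)|^2$ for $\Re s\ge0$.
\end{lemma}

\begin{proof}
The claim is clear for constant $g$, so assume that $g$ is not constant. The map $z=\sqrt{(s+a)/(s+b)}$ sends $\Omega$ conformally onto $\Re z>0$. It sends the real points onto $(0,\infty)$ and the half-plane $\Re s\ge0$ into $|\arg z|\le\pi/4$. Regard $g$ as a function of $z$, and write $v^\#(z)=\overline{v(\bar z)}$.

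The zeros of $g$ are symmetric about the real axis, and its real zeros have even order. Let $v_0$ be the Blaschke product of the half-plane formed from the zeros with positive imaginary part, together with the real zeros at half their multiplicity. Then $g/(v_0v_0^\#)$ is zero-free, bounded by $1$, and positive on the real axis. Multiply $v_0$ by the square root of this quotient that is positive on the real axis. This gives an analytic function $v$ with $|v|<1$ and $g=vv^\#$.

Fix $z$ with $|\arg z|\le\pi/4$ and put $v_1=v(z)$, $v_2=v(\bar z)$, so that $g(z)=v_1\bar v_2$. The pseudo-hyperbolic distance from $z$ to $\bar z$ in the half-plane is $|z-\bar z|/|2z|\le1/\sqrt2$. By the Schwarz--Pick lemma,
\[
\tfrac12|1-g|^2\ge|v_1-v_2|^2=|v_1|^2+|v_2|^2-2\Re g\ge2|g|-2\Re g.
\]
Hence $4|g|\le|1-g|^2+4\Re g=|1+g|^2$.
\end{proof}

\begin{proposition}\label{prop:schwarz}
Let $\psi:\Omega\to\C\setminus(-\infty,0]$ be analytic. Suppose that $0<\psi\le1$ at the real points, and that $\psi(p_j)=1$ for $1\le j\le N$. Then
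\[
|1-\psi(s)|\le Z|B(s)|^2\qquad\text{for }\Re s\ge0.
\]
\end{proposition}

\begin{proof}
On $[-b,-a]$ the rational function $ZB^2$ takes values in $[1,\infty]$. It equals $1$ at each $-\lambda_j$ and $\infty$ at each $-p_j$. By \eqref{eq:interlace} it therefore takes each value in $(1,\infty)$ at least $2N$ times on this interval. Its degree is $2N$, so it takes these values nowhere else. By \eqref{eq:identity} it does not take the value $1$ in $\Omega$ either.

We may thus use principal square roots to define, on $\Omega$,
\[
\tau_1=\sqrt{1-ZB^2},\qquad w=\frac{1-\tau_1}{1+\tau_1},\qquad h=\frac{1-\sqrt\psi}{1+\sqrt\psi}.
\]
Both $w$ and $h$ are analytic, have modulus less than $1$, and are nonnegative at the real points. The zeros of $w$ are the $p_j$, each double, and $|w(s)|\to1$ as $s$ approaches $[-b,-a]$. The function $h$ vanishes at each $p_j$, to at least second order because of its sign. So $g=h/w$ is analytic on $\Omega$ and nonnegative at the real points. By the maximum principle $|g|\le1$.

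In particular $g$ never equals $-1$, and $\tau_2=(1-g)/(1+g)$ has $\Re\tau_2\ge0$. We have
\[
1-\tau_1^2=\frac{4w}{(1+w)^2},\qquad1-\tau_2^2=\frac{4g}{(1+g)^2},\qquad1+\tau_1\tau_2=\frac{2(1+wg)}{(1+w)(1+g)}.
\]
Therefore
\begin{equation}\label{eq:product}
1-\psi=\frac{4wg}{(1+wg)^2}=\frac{(1-\tau_1^2)(1-\tau_2^2)}{(1+\tau_1\tau_2)^2}.
\end{equation}
Let $\Re s\ge0$. Then $|1-\tau_1^2|=Z|B|^2\le1$, and $|1-\tau_2^2|\le1$ by Lemma \ref{lem:sector}. Thus $\Re\tau_j^2\ge0$ and $\Re\tau_j\ge0$, so both $\tau_j$ lie in the closed sector $|\arg\tau|\le\pi/4$. It follows that $\Re(\tau_1\tau_2)\ge0$ and $|1+\tau_1\tau_2|\ge1$. The claim now follows from \eqref{eq:product}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Let $\cK$ be as in \eqref{eq:AN}. Fix $\zeta\ne0$ and put
\[
\psi(s)=\frac{\zeta^*A(s)\zeta}{\zeta^*A_\cK(s)\zeta}.
\]
By Lemma \ref{lem:structure}(i) and (ii), $\psi$ is analytic on $\Omega$ and $\psi(\infty)=\zeta^*\nu_\cH\zeta/\zeta^*\nu_\cK\zeta>0$. At finite $s$ it is a positive multiple of $(s+\lambda)/(s+\lambda')$ for some $\lambda,\lambda'\in[a,b]$. Such a quotient can lie in $(-\infty,0]$ only if $-s$ lies between $\lambda$ and $\lambda'$. So $\psi$ omits $(-\infty,0]$, and it is positive at the real points. Since $\cK\subset\cH$, Lemma \ref{lem:structure}(iii) gives $\psi\le1$ at the real points. Equality holds at each $p_j$, because the minimizer $X_\cH(p_j,\zeta)$ belongs to $\cK_\C$.

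Proposition \ref{prop:schwarz} now gives $|1-\psi|\le Z$ on $\Re s\ge0$. The identity
\[
|1-Z^2-\psi|^2-Z^2|\psi|^2=(1-Z^2)\bigl(|1-\psi|^2-Z^2\bigr)
\]
shows that $|1-Z^2-\psi|\le Z|\psi|$, which is \eqref{eq:upper}. Taking $s=i\omega$ and $\zeta=\wh e(i\omega)$ and integrating gives $\err_W(\Psi_N)\le Z$.

The norm of a matrix is at most twice its numerical radius. So \eqref{eq:upper} and Lemma \ref{lem:structure} give, for $\Re s\ge0$,
\[
\|A_N-A\|\le2Z\|A\|\le2Z\nu_+(|s|+2b),\qquad\|A^{-1}\|\le\frac1{\nu_-|s+a|}.
\]
Since $(|s|+2b)/|s+a|\le3b/a$, we get $\|(A_N-A)A^{-1}\|\le c_dZ$ for $d\ge2$. For $d=1$ the same bound is \eqref{eq:upper} itself. The multiplier $(A_N-A)A^{-1}$ maps $\Psi^\dagger(e)$ to $\Psi_N(e)-\Psi^\dagger(e)$. It is bounded and analytic on the right half-plane, so by the Paley--Wiener theorem it is causal and has norm at most $c_dZ$ on every $L^2(0,T)$. This proves \eqref{eq:upperL2}.

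The bound on $\|A_N-A\|$ is the second half of \eqref{eq:abs}. Dividing it by $s$ and letting $s\to\infty$ gives $\|\nu_N\|\le3\nu_+$, which is the first half.
\end{proof}

\subsection{Proof of Theorem \ref{thm:lower}}\label{app:lower}

Both errors are unchanged when all stresses are multiplied by a constant, so we may take $\nu_-=1$. In Appendix \ref{app:special} we construct materials in $\cM$ with $A(s)=\alpha(s)I$, where
\begin{equation}\label{eq:alpha}
\alpha=\frac{Q}{pq}\quad\text{for part (i)},\qquad\alpha(s)=\sqrt{(s+a)(s+b)}\quad\text{for part (ii)}.
\end{equation}

\textbf{Step 1: two histories that the model confuses.} Let $\mathcal P$ be the space of $\Sym$-valued polynomials of degree less than $N$, which has real dimension $Nm$. Let $\phi\in C_c^\infty(-T,0)$ be real and nonzero, and shift time so that the model starts at $-T$. For $P\in\mathcal P$ set
\[
e_P=q(\p_t)P(\p_t)\phi,\qquad\sigma_P=\Psi^\dagger(e_P),\qquad\text{so that}\quad\wh\sigma_P=\alpha qP\wh\phi.
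\]
Let $\Psi$ have $r<Nm$ internal variables. Its state at time $0$ under the input $e_P$ is a continuous function of $P$ with values in $\R^r$. By the Borsuk--Ulam theorem, every sphere about the origin in $\mathcal P$ contains a $P$ for which $e_P$ and $-e_P$ produce the same state. Both inputs vanish for $t\ge0$, so the model returns the same stress for both when $t>0$. The errors $D_\pm=\Psi(\pm e_P)\mp\sigma_P$ therefore satisfy
\begin{equation}\label{eq:confuse}
D_--D_+=2\sigma_P\qquad\text{on }(0,\infty).
\end{equation}

Below we optimize over $\phi$. We use the fact that, for $k\ge0$, every element of $H^k(\R)$ supported in $(-\infty,0]$ is an $H^k$ limit of functions in $C_c^\infty(-\infty,0)$. This follows by translating, mollifying and truncating.

\textbf{Step 2: the stress error.} By \eqref{eq:confuse}, one of $D_\pm$ has $L^2(0,\infty)$ norm at least that of $\sigma_P$. Hence
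\[
\err_2(\Psi)\ge\mathcal R_2(\phi):=\min_{P\ne0}\frac{\|\sigma_P\|_{L^2(0,\infty)}}{\|\sigma_P\|_{L^2(\R)}}.
\]
We have $|\alpha qP|=O((1+|\omega|)^{2N-1})$ uniformly on the unit sphere of $\mathcal P$. So $\mathcal R_2$, with $\sigma_P$ defined by $\wh\sigma_P=\alpha qP\wh\phi$, is continuous on $H^{2N-1}(\R)\setminus\{0\}$. The inequality thus extends to all real nonzero $\phi\in H^{2N-1}(\R)$ supported in $(-\infty,0]$.

For part (i) take $\wh\phi=1/\check Q$. This function is $O(|s|^{-2N})$ and has all its poles in $\Re s>0$, so $\phi$ is admissible. By \eqref{eq:identity},
\[
\wh\sigma_P=\frac{QP}{p\check Q}=(1+Z)\frac{pP}{\check Q}-Z\frac Pp.
\]
Both terms on the right are strictly proper. The first has its poles in $\Re s>0$ and the second in $\Re s<0$, so they are the transforms of the restrictions of $\sigma_P$ to $t<0$ and $t>0$ respectively. On the imaginary axis $|Q|=|\check Q|$, so $|\wh\sigma_P|=|P/p|$. Therefore $\mathcal R_2(\phi)=Z$.

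For part (ii) take $\wh\phi=1/\check p^{\,2}$, which is admissible for the same reason. By \eqref{eq:identity} we have $\alpha q=(1-Z)^{-1/2}p\sqrt{1-ZB^2}$ on $\Re s\ge0$. Hence
\[
(1-Z)^{1/2}\,\wh\sigma_P=\frac{pP}{\check p^{\,2}}-\frac{Z}{1+\sqrt{1-ZB^2}}\,\frac Pp.
\]
Again the two terms correspond to $t<0$ and $t>0$; for the second, note that the factor multiplying $P/p$ is bounded and analytic on $\Re s>0$. On the imaginary axis the first term has modulus $|P/p|$, and the second has modulus at least $Z|P/p|/(1+\sqrt2)$. Therefore
\[
\mathcal R_2(\phi)\ge\frac{Z}{\sqrt{(1+\sqrt2)^2+Z^2}}\ge\frac Z3.
\]

In both parts, once a compactly supported $\phi$ has been fixed, $\|\sigma_P\|_{L^2(0,T')}\to\|\sigma_P\|_{L^2(0,\infty)}$ as $T'\to\infty$, uniformly on the unit sphere of $\mathcal P$. This gives the finite-time statement made after the theorem.

\textbf{Step 3: the work error in part (i).} Let $\phi$ and $P$ be as in Step 1. We may assume that $D_\pm\in L^2$. The function
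\[
\tilde e_P=q(\p_t)P(\p_t)\check\phi
\]
is supported in $(0,T)$. On the imaginary axis its transform is $qP\overline{\wh\phi}$, which differs from $\wh e_P$ by a scalar factor of modulus one. By Parseval's identity and \eqref{eq:confuse},
\[
\max_\pm\int|\wh e_P^{\,*}\wh D_\pm|\,d\omega\ge\max_\pm\Bigl|\int\wh{\tilde e}_P^{\,*}\wh D_\pm\,d\omega\Bigr|\ge\Bigl|\int\wh{\tilde e}_P^{\,*}\wh\sigma_P\,d\omega\Bigr|.
\]
By \eqref{eq:identity},
\[
\wh\sigma_P=(1+Z)\,pP\wh\phi-Z\,\frac{\check Q}{p}P\wh\phi.
\]
The first term is the transform of a function supported in $t<0$, so it is orthogonal to the transform of $\tilde e_P$. Put $M=\check q\check Q/p$. The second term contributes $-Z\int|P|^2M\wh\phi^{\,2}\,d\omega$. On the imaginary axis $|M|=|\alpha||q|^2$, so the denominator in \eqref{eq:errW} for $\pm e_P$ is $\int|P|^2|M||\wh\phi|^2\,d\omega$. Hence
\[
\err_W(\Psi)\ge\mathcal R_W(\phi):=Z\min_{P\ne0}\frac{\bigl|\int|P|^2M\wh\phi^{\,2}\,d\omega\bigr|}{\int|P|^2|M|\,|\wh\phi|^2\,d\omega}.
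\]
Since $|P|^2|M|=O((1+|\omega|)^{4N-3})$, the functional $\mathcal R_W$ is continuous on $H^{2N-3/2}(\R)\setminus\{0\}$. The inequality thus extends to real nonzero $\phi$ in this space with support in $(-\infty,0]$. Take
\[
\wh\phi=(\check q\,\check Q\,\check p)^{-1/2},
\]
with the branch that is positive on the negative real axis. The polynomial under the root has degree $4N-1$ and all its zeros in $\Re s>0$. So $\wh\phi$ is analytic on $\Re s\le0$ and is $O(|s|^{1/2-2N})$ there. By the Paley--Wiener theorem $\phi$ is admissible. On the imaginary axis $M\wh\phi^{\,2}=1/|p|^2>0$, so $\mathcal R_W(\phi)=Z$. \qed

\subsection{Proofs of Theorems \ref{thm:dyn} and \ref{thm:rnn}}\label{app:dyn}

\begin{proof}[Proof of Theorem \ref{thm:dyn}]
Let $\tilde A(s)$ be one of $E(x/\eps)+s\nu(x/\eps)$, $A(s)$ and $A_N(s)$, and let $\Re s\ge0$. By Lemma \ref{lem:structure} and \eqref{eq:abs}, $\|\tilde A(s)\|\le C(1+|s|)$. On the complexification of $V$ consider the form
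\[
\mathfrak a_s(u,v)=\int_\D\rho s^2\,v^*u+\se(v)^*\tilde A(s)\se(u)\,dx.
\]
Put $c_0=(1-Z_1^2)\nu_-$. By \eqref{eq:class} or Lemma \ref{lem:structure}(ii),
\[
\mathfrak a_s(u,u)=\rho s^2\|u\|_{L^2}^2+\gamma s+\gamma',\qquad\text{with }\gamma\ge c_0\|u\|_V^2\text{ and }\gamma'\ge a\gamma.
\]
Using the Korn and Poincar\'e inequalities for the second estimate, we obtain
\[
\Re\bigl(\bar s\,\mathfrak a_s(u,u)\bigr)\ge c_0|s|^2\|u\|_V^2,\qquad\Re\,\mathfrak a_s(u,u)\ge(c_0a-C|s|^2)\|u\|_V^2.
\]
Together these give $|\mathfrak a_s(u,u)|\ge C^{-1}(1+|s|)\|u\|_V^2$. By the Lax--Milgram theorem the solution operator $R(s):V'\to V$ exists. It is analytic on $\Re s>0$, continuous on $\Re s\ge0$, and satisfies
\begin{equation}\label{eq:resolvent}
\|R(s)\|\le\frac{C}{1+|s|}.
\end{equation}
By the Paley--Wiener theorem, $\wh u=R\wh f$ defines the unique solution in $\mathcal U_\infty$, and it depends causally on $f$. Every element of $\mathcal U_T$ extends to one of $\mathcal U_\infty$, by a second-order reflection and a cutoff. So causality also gives uniqueness on each $(0,T)$.

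Write $R_\eps$, $R_0$ and $R_N$ for the three solution operators. The resolvent identity, \eqref{eq:abs} and \eqref{eq:resolvent} give $\|R_0(s)-R_N(s)\|\le CZ/(1+|s|)$. Plancherel's theorem yields the first estimate. If $w(0)=0$, then $\sup_t\|w(t)\|_V\le\|w\|_{H^1(0,\infty;V)}$. The second estimate therefore follows once we show that
\begin{equation}\label{eq:homog}
\sup_{t\ge0}\|u_\eps(t)-u_0(t)\|_{L^2(\D)}\to0\qquad\text{as }\eps\to0.
\end{equation}

We use the periodic homogenization theorem for linear elasticity \cite[Chapter 10]{CD}. It states that, for a bounded, measurable, symmetric and uniformly positive periodic tensor, and for loads converging strongly in $V'$, the Dirichlet solutions converge weakly in $V$ to the solution with the homogenized tensor. For real $s>0$ it applies to $E+s\nu$, whose homogenized tensor is $A(s)$. The term $\rho s^2u$ is compact and can be moved into the load along subsequences. Hence $R_\eps(s)g\to R_0(s)g$ in $L^2(\D)$ for every $g\in V'$ and $s>0$.

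By \eqref{eq:resolvent} and Vitali's theorem, this convergence extends to $\Re s>0$. By the resolvent identity, the $R_\eps$ are Lipschitz in $s$ on bounded subsets of $\Re s\ge0$, uniformly in $\eps$. So the convergence holds on the imaginary axis as well. Finally,
\[
\sup_{t\ge0}\|u_\eps(t)-u_0(t)\|_{L^2}\le\frac1{2\pi}\int\|(R_\eps-R_0)\wh f\|_{L^2}\,d\omega.
\]
The integrand is at most $C\|\wh f\|_{V'}/(1+|\omega|)$, which is integrable. Dominated convergence proves \eqref{eq:homog}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rnn}]
In this proof, unlabeled norms of fields are those of $L^2(\D\times(0,T))$. For square-integrable $h=(h_1,h_2)$, consider \eqref{eq:motion} with the law
\[
\sigma=\cF_N(e,\dot e,\xi)+h_1,\qquad\dot\xi=\cG_N(e,\xi)+h_2,\qquad\xi(0)=0.
\]
Extend $h$ by zero. Then $\wh\xi=(s+\Lambda)^{-1}(\Gamma_N\wh e+\wh h_2)$, and eliminating $\xi$ gives the problem for $u_N$ with load
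\[
\wh f+\nabla\cdot\bigl(\wh h_1-\Gamma_N^*(s+\Lambda)^{-1}\wh h_2\bigr).
\]
For $\Re s\ge0$ we have $\|(s+\Lambda)^{-1}\|\le1/a$. Lemma \ref{lem:structure}(i) and \eqref{eq:abs} give $\|\Gamma_N\|^2\le b^2\|\nu_N\|\le C$. By \eqref{eq:resolvent} the problem has a unique solution on $(0,T)$, and $z=(\se(u),\se(\p_tu),\xi)$ has the form
\[
z=z_N+\mathcal Sh,\qquad\|z_N\|\le K\|f\|_{L^2(0,\infty;V')},\qquad\|\mathcal Sh\|\le K\|h\|.
\]
Here $z_N$ corresponds to $u_N$, the map $\mathcal S$ is linear, and $K$ depends only on $a,b,\nu_\pm,\rho$ and $\D$.

The growth condition ensures that $\Delta$ maps $L^2$ into $L^2$. So solutions with the RNN law correspond exactly to fixed points of $z\mapsto z_N+\mathcal S\Delta(z)$. Take $\delta_0=1/(2K)$. Any fixed point satisfies
\[
\|z-z_N\|\le K\delta\bigl(\sqrt{T|\D|}+\|z_N\|+\|z-z_N\|\bigr).
\]
Absorbing the last term gives
\[
\|u^{RNN}-u_N\|_{H^1(0,T;V)}\le\|z-z_N\|\le2K\delta\bigl(\sqrt{T|\D|}+K\|f\|_{L^2(0,\infty;V')}\bigr).
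\]
Together with Theorem \ref{thm:dyn} this proves (i). Under the hypothesis of (ii) the map is a contraction of $L^2$, so it has exactly one fixed point.
\end{proof}

\section{Special Case Solutions}\label{app:special}

We construct the materials in \eqref{eq:alpha}, with $\nu_-=1$.

\subsection{Decoupled Materials}

Let $\mathbf n_1,\dots,\mathbf n_d$ be the standard basis of $\R^d$. The matrices $\eta_{ij}=\frac12(\mathbf n_i\otimes\mathbf n_j+\mathbf n_j\otimes\mathbf n_i)$, $i\le j$, form an orthogonal basis of $\Sym$. Given a measurable $1$-periodic function $\lambda:\R\to[a,b]$, define a material in $\cM$ by
\[
\nu=I,\qquad E(y)\eta_{ij}=\lambda(y_i)\eta_{ij}\quad(i\le j).
\]
Its symbol is $A(s)=\alpha(s)I$, where
\begin{equation}\label{eq:harm}
\frac1{\alpha(s)}=\int_0^1\frac{dy}{s+\lambda(y)}.
\end{equation}
To see this, let $X(y)=\alpha(s)(s+\lambda(y_i))^{-1}\eta_{ij}$. It has mean $\eta_{ij}$. It is compatible because $\se(\chi(y_i)\mathbf n_j)=\chi'(y_i)\eta_{ij}$ for any periodic scalar $\chi\in H^1$. Its stress $(E+s\nu)X=\alpha(s)\eta_{ij}$ is constant, so $X$ solves \eqref{eq:cell}.

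\subsection{The Extremal Profiles}

For part (i) of Theorem \ref{thm:lower}, expand
\[
\frac{pq}{Q}=\frac{p(s)}{\prod_{j=0}^N(s+\lambda_j)}=\sum_{j=0}^N\frac{\theta_j}{s+\lambda_j},\qquad\theta_j=\frac{\prod_{l=1}^N(p_l-\lambda_j)}{\prod_{l\ne j}(\lambda_l-\lambda_j)}.
\]
By \eqref{eq:interlace}, the numerator and denominator of $\theta_j$ each have $N-j$ negative factors, so $\theta_j>0$. Multiplying by $s$ and letting $s\to\infty$ shows that $\sum_j\theta_j=1$. Let $\lambda(y)$ equal $\lambda_j$ on consecutive intervals of length $\theta_j$. Then \eqref{eq:harm} gives $\alpha=Q/(pq)$.

For part (ii) take $\lambda(y)=\frac{a+b}2+\frac{b-a}2\cos2\pi y$. Then \eqref{eq:harm} gives $\alpha(s)=\sqrt{(s+a)(s+b)}$.

\end{document}
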